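\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\gon}{dgon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We prove that, for every rank $r$ and every $\epsilon>0$, there is an
integer $k$ with the following property. For every graph of genus $g$ and
almost all integral edge lengths, the $k$-fold subdivision carries a divisor
of rank at least $r$ and degree at most
\[ \Bigl\lceil \frac{rg}{r+1} \Bigr\rceil + r + \epsilon g. \]
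This is an asymptotic form of Baker's Brill--Noether existence conjecture,
with denominators that depend neither on the graph nor on its genus. Up to a
further logarithmic error, $k$ can be taken coprime to any given prime. The
proof finds the exact Brill--Noether bound on a lattice of edge lengths of
small index, and then reaches that lattice by changing few edges, at the cost
of one chip for each. The conjecture itself is not settled here.
\end{abstract}

\title{On Brill--Noether existence for graphs with bounded denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Definitions and results}

\subsection*{Graphs and subdivisions}
All graphs are finite and connected, and they may have loops and multiple
edges. The {\em genus} of $G=(V,E)$ is $g=|E|-|V|+1$. For
$\ell\in\ZZ_{>0}^E$ we write $G_\ell$ for the graph in which each edge $e$
has been replaced by a path of $\ell_e$ edges. Its vertices are the integral
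points of the metric graph with edge lengths $\ell$. The vertices of
$G_{k\ell}$ are the points of the same metric graph with denominator
dividing $k$.

\subsection*{Divisors and gonality}
Let $H$ be a graph without loops. A {\em divisor} on $H$ is an integral
combination of vertices, or {\em chips}, and its {\em degree} is the sum of
its coefficients. An integer-valued function $f$ on the vertices has the
divisor
\[ \dv f:=\sum_v \Bigl(\,\sum_{\text{edges } vw} (f(w)-f(v))\Bigr)\,(v). \]
A divisor $D$ has {\em rank at least $r$} if for every effective divisor $Z$
of degree $r$ there is an $f$ with $D-Z+\dv f\geq 0$ \cite{BN07}. The least
degree of such a divisor is denoted $\gon_r(H)$. For $r=1$ this is the
divisorial gonality.

Suppose that $H$ is a subdivision of a loopless graph $H'$. Then it suffices
to test those $Z$ that are supported on the vertices of $H'$. Indeed, these
vertices form a rank-determining set of the associated metric graph
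\cite{Luo11}, and the rank of a divisor on $H$ equals its rank on that metric
graph \cite{HKN13}.

\subsection*{The Brill--Noether bound}
For $r\geq 1$, the least $d$ for which $\rho:=g-(r+1)(g-d+r)$ is nonnegative
is
\[ d(g,r):=\Bigl\lceil \frac{rg}{r+1}\Bigr\rceil+r. \]
Baker conjectured that $\gon_r(H)\leq d(g,r)$ for every loopless graph $H$ of
genus $g$ \cite[Conjectures 3.9 and 3.10]{Baker08}. He proved the
corresponding bound for metric graphs, where chips may be placed anywhere.
The difficulty of the conjecture therefore lies in controlling the
denominators of the chips.

\subsection*{Almost all edge lengths}
We say that a statement holds for {\em almost all} $\ell\in\ZZ_{>0}^E$ if the
exceptions lie within bounded distance of a finite union of affine
hyperplanes in $\RR^E$. The hyperplanes and the distance may depend on $G$
and on the other parameters of the statement. In any cube of side $L$ the
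exceptions then make up a fraction $O(1/L)$ of the lattice points. In
particular, they have density zero in every open cone and in every congruence
class.

\subsection*{Main results}
We will prove three theorems. The point of the first two is that $k$ is
chosen before the graph.

\begin{thm}\label{thm:main}
Let $r\geq1$ and $P\geq2$ be integers, and set $k:=\lcm(1,\ldots,P)$. For
every graph $G=(V,E)$ of genus $g$ and almost all $\ell\in\ZZ_{>0}^E$ we have
\[ \gon_r(G_{k\ell})\ \leq\ d(g,r)+\frac{\log(r+1)}{\log P}\,g. \]
\end{thm}

Taking $P\geq(r+1)^{1/\epsilon}$ gives the statement in the abstract. For
gonality, the bound reads $\lceil g/2\rceil+1+g/\log_2P$. The term $d(g,r)$
cannot be lowered: for a chain of loops, $\gon_r(G_{k\ell})\geq d(g,r)$ for
almost all $\ell$ and every $k$ \cite{CDPR12}.

The second theorem says that no single prime is needed in the denominators.
For instance, an odd $k$ suffices.

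\begin{thm}\label{thm:prime}
Let $r\geq1$ and $P\geq2$ be integers, let $q$ be a prime, and let $k$ be the
largest divisor of $\lcm(1,\ldots,P)$ coprime to $q$. For every graph
$G=(V,E)$ of genus $g$ and almost all $\ell\in\ZZ_{>0}^E$ we have
\[ \gon_r(G_{k\ell})\ \leq\ d(g,r)+\frac{\log(r+1)}{\log P}\,g
+r\log_2(g+r^2)+r^2. \]
\end{thm}

The third concerns the conjecture as Baker stated it, with no error term and
no further subdivision.

\begin{thm}\label{thm:density}
For every $r\geq1$ and every graph $G=(V,E)$ of genus $g$, the set of
$\ell\in\ZZ_{\geq2}^E$ with $\gon_r(G_\ell)\leq d(g,r)$ has lower density at
least $(r+1)^{-g}$.
\end{thm}

Here the density is measured in the cubes $[1,L]^E$ as $L\to\infty$.

For $r=1$ and trivalent $G$, Cools and Draisma constructed an open cone of
edge lengths at all of whose integral points Baker's bound holds
\cite[Theorem 2]{CD18}. They left open how to get beyond that cone. Draisma
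and Vargas extended the construction of tropical morphisms of degree
$\lceil g/2\rceil+1$ to all metric graphs \cite{DV21}, and Vargas showed that
for even $g$ their number, counted with determinantal multiplicities, is a
Catalan number \cite{Vargas26}. These morphisms come with no integrality
statement. Nor is integrality automatic: the gonality of a graph can exceed
that of its metric graph by a positive fraction \cite{DSW22}. Baker's
conjecture is known in genus at most five \cite{AR18}, and asymptotic forms
of it are known near degree $g-1$ for several well-connected families
\cite{Manjunath26}.

The closest earlier result is due to Christ and Ma \cite{CM23}. They show
that every graph has a regular subdivision satisfying the exact bound, with
order bounded in terms of $g,r,d$ only. Their bound comes from counting
linear series on a curve, and it grows exponentially with $g$. We borrow from
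them the idea that this count bounds the degree of a field of definition.
What we add is to apply it to all edge lengths at once. The count then bounds
the order of a finite abelian group generated by the edges. Such a group has
few summands of large order, and these can be removed by changing few edges.
We know of no earlier result that reaches the constant $r/(r+1)$ for all
combinatorial types with denominators independent of $g$.

\begin{re}
Theorem~\ref{thm:main} falls short of Baker's conjecture in three ways. It
has an error term $\epsilon g$, it requires a subdivision of bounded order,
and it excludes special edge lengths. The excluded lengths include all those
in which some edge is short compared with $(r+1)^g/k$. Thus, for fixed $k$
and large $g$, the theorem says nothing about $G$ with unit lengths.
\end{re}

The paper is organised as follows. In Section~\ref{sec:Lattices} we construct
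lattices of edge lengths on which the exact bound holds, and we deduce
Theorem~\ref{thm:density}. In Section~\ref{sec:Lengthening} we show that a
long edge can be lengthened slightly at the cost of one chip, whatever the
rank. In Section~\ref{sec:Denominators} we combine the two to prove
Theorems~\ref{thm:main} and~\ref{thm:prime}.

The main problem that we leave open is whether one can take $k=1$.
Theorem~\ref{thm:prime} removes any one prime from $k$, and
Remark~\ref{re:primes} explains why our argument does not remove two at once.

\section{Lattices of edge lengths}\label{sec:Lattices}

If $g\leq r$, then $d(g,r)=g+r$, and all three theorems follow from the
Riemann--Roch theorem for graphs \cite{BN07}. From now on we assume
$g\geq r+1$. We fix a prime $q$, write $v_q$ for the $q$-adic valuation, and
set
\[ s:=\Bigl\lfloor\frac{g}{r+1}\Bigr\rfloor,\qquad d:=d(g,r)=g+r-s,\qquad
\rho:=g-(r+1)s. \]
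Thus $0\leq\rho\leq r$. We also set
\[ N:=g!\prod_{i=0}^r\frac{i!}{(s+i)!}. \]
This is an intersection number (see Lemma~\ref{lm:bundle}), hence a positive
integer. Our aim in this section is the following statement.

\begin{prop}\label{prop:lattice}
Let $G=(V,E)$ have genus $g$. There is a finite arrangement $\cH$ of affine
hyperplanes in $\RR^E$, containing the coordinate hyperplanes, with the
following property. For each chamber $C\subseteq\RR_{>0}^E$ of $\cH$ there is
a subgroup $\Lambda_C\subseteq\ZZ^E$ such that
\begin{enumerate}
\item its index $n_C$ satisfies $n_C\leq N$ and $v_q(n_C)\leq v_q(N)$; and
\item $\gon_r(G_\ell)\leq d$ for every $\ell\in C\cap\Lambda_C$ whose entries
are all at least $2$.
\end{enumerate}
\end{prop}

\subsection*{The size of $N$}

\begin{lm}\label{lm:N}
We have $N\leq(r+1)^g$ and $v_q(N)\leq r\log_2(g+r^2)+r^2$.
\end{lm}

\begin{proof}
For $i\geq1$ we have $(s+i)!/i!=s!\binom{s+i}{i}\geq(s+1)!$. Since
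$\rho\leq r$, this gives
\[ N\leq\frac{g!}{(s!)^{r+1-\rho}\,((s+1)!)^{\rho}}. \]
The right-hand side is a multinomial coefficient with $r+1$ parts adding up
to $g$, so it is at most $(r+1)^g$.

Next let $M:=\sum_{i=0}^r(s+i)=g-\rho+r(r+1)/2$, so that $g\leq M\leq g+r^2$.
Then
\[ v_q(N)\leq v_q\Bigl(\frac{M!}{\prod_i(s+i)!}\Bigr)+\sum_{i=0}^rv_q(i!). \]
By Legendre's formula the first term equals
\[ \sum_{j\geq1}\Bigl(\lfloor M/q^j\rfloor-\sum_{i=0}^r\lfloor(s+i)/q^j\rfloor\Bigr). \]
Each summand is at most $r$, and it vanishes when $q^j>M$. So the first term
is at most $r\log_2M$. The second is at most $\sum_{i=0}^r i\leq r^2$.
\end{proof}

\subsection*{The universal deformation}
Choose a nodal curve $X_0$ over $\CC$ with rational components and dual graph
$G$. Mark three smooth points on each component, so that $X_0$ is a stable
pointed curve. Its universal deformation \cite{DM69,Knudsen83} is a
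projective family
\[ \cX\to\Spec R,\qquad R=\CC[[x_1,\ldots,x_n]]. \]
We index the first $|E|$ coordinates by $E$, and choose them so that $\cX$
has local equation $uv=x_e$ at the node $e$. Let $F$ be the fraction field of
$R$ and let $X/F$ be the generic fibre, a smooth curve of genus $g$.

\begin{lm}\label{lm:bundle}
There is a field extension $F'/F$ with $[F':F]\leq N$ and
$v_q([F':F])\leq v_q(N)$ such that $X_{F'}$ carries a line bundle of degree
$d$ with $h^0\geq r+1$.
\end{lm}

\begin{proof}
The map from $\Spec R$ to the moduli stack of stable pointed curves is flat.
Hence $X$ corresponds to the generic point of $\mathcal M_g$. By the
Brill--Noether theorem \cite{GH80}, the scheme $W^r_d(X)\subseteq\Pic^d(X)$
has pure dimension $\rho$. Its class is then numerically equivalent to
\[ \prod_{i=0}^r\frac{i!}{(s+i)!}\cdot\theta^{\,g-\rho}, \]
where $\theta$ is the class of a theta divisor and $\theta^g=g!$
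\cite[Chapter VII]{ACGH85}.

By Hensel's lemma, every smooth point of $X_0$ lifts to a section of $\cX$.
So $X(F)$ is infinite. Consequently $\Pic^d(X)$ has a theta divisor defined
over $F$, and the $F$-points of $\Pic^0(X)$ are Zariski dense. We can
therefore intersect $W^r_d(X)$ successively with $\rho$ translates of the
theta divisor, all defined over $F$, so that each intersection is proper. The
result is an effective zero-cycle $\sum_i m_i[z_i]$ on $W^r_d(X)$ with
\[ \sum_i m_i\,[F(z_i):F]=N. \]
All the degrees $[F(z_i):F]$ are at most $N$, and at least one of them has
valuation at most $v_q(N)$. Let $F'$ be the corresponding field $F(z_i)$.
Because $X$ has a rational point, $z_i$ is represented by a line bundle on
$X_{F'}$.
\end{proof}

We now spread out this line bundle. There is a nonzero $\Delta\in R$ such
that
\begin{itemize}
\item $\cX$ is smooth over $R[1/\Delta]$;
\item the integral closure $B$ of $R[1/\Delta]$ in $F'$ is finite \'etale
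over $R[1/\Delta]$; and
\item the line bundle extends to $\cX_B$.
\end{itemize}
Since $B$ is a domain, semicontinuity shows that the extension has degree $d$
and $h^0\geq r+1$ on every fibre of $\cX_B$.

\subsection*{Lifting arcs}
Let $K:=\CC((t))$. Each $w\in\ZZ_{>0}^n$ defines an arc
\[ \gamma_w:R\to\CC[[t]],\qquad x_i\mapsto t^{w_i}. \]
We say that $\gamma_w$ {\em lifts} if it extends to a ring homomorphism
$B\to K$. The next lemma is a form of the toric Abhyankar--Jung theorem;
compare \cite{McDonald95,GP00}. We give the proof because we need the index.

\begin{lm}\label{lm:arcs}
There is a finite fan with support $\RR_{\geq0}^n$ with the following
property. For each maximal cone $\sigma$ there is a subgroup
$\Lambda_\sigma\subseteq\ZZ^n$, of index $n_\sigma\leq N$ with
$v_q(n_\sigma)\leq v_q(N)$, such that $\gamma_w$ lifts for every
$w\in\Lambda_\sigma$ in the interior of $\sigma$.
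\end{lm}

\begin{proof}
For $w\in\RR_{\geq0}^n$, consider the minimum of $\langle w,\alpha\rangle$
over the exponents $\alpha$ occurring in $\Delta$. By Dickson's lemma,
finitely many exponents suffice to compute this minimum for all $w$. So there
is a finite rational fan on whose cones the minimum is linear. After refining
it \cite[Section 2.6]{Fulton93}, we may assume that each maximal cone
$\sigma$ is spanned by a basis $b_1,\ldots,b_n$ of $\ZZ^n$.

Fix $\sigma$ and define
\[ R\to\CC[[y_1,\ldots,y_n]],\qquad
x^\alpha\mapsto\prod_jy_j^{\langle b_j,\alpha\rangle}. \]
This is well defined, since each $x_i$ goes to a nonconstant monomial.
Distinct monomials have distinct images, and a single exponent of $\Delta$
minimises all the $\langle b_j,\cdot\rangle$. Hence $\Delta$ goes to a
monomial times a unit, and we obtain a homomorphism
\[ R[1/\Delta]\to T:=\CC[[y_1,\ldots,y_n]][1/(y_1\cdots y_n)]. \]
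The algebra $B\otimes_{R[1/\Delta]}T$ is finite \'etale over $T$ of degree
$[F':F]$. The degrees of its connected factors add up to $[F':F]$. So some
connected factor $B'$ has degree $n_\sigma\leq N$ with
$v_q(n_\sigma)\leq v_q(N)$.

By Abhyankar's lemma \cite[Expos\'e XIII, Section 5]{SGA1}, every connected
finite \'etale $T$-algebra embeds in
\[ T_M:=T[y_1^{1/M},\ldots,y_n^{1/M}] \]
for some $M$. Fix such an embedding of $B'$ and a primitive $M$-th root of
unity $\zeta$. The Galois group of $T_M$ over $T$ is $(\ZZ/M)^n$, where $a$
multiplies $y_j^{1/M}$ by $\zeta^{a_j}$. Then $B'$ is the fixed ring of a
subgroup $\Pi$ of index $n_\sigma$. Define
\[ \Lambda_\sigma:=\Bigl\{\sum_ja_jb_j\ \Big|\ a\in\ZZ^n,\ (a\bmod M)\in\Pi\Bigr\}. \]
This subgroup has index $n_\sigma$ in $\ZZ^n$.

Let $w=\sum_ja_jb_j\in\Lambda_\sigma$ lie in the interior of $\sigma$, so that
all $a_j$ are positive. The homomorphism
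\[ T_M\to\CC((t^{1/M})),\qquad y_j^{1/M}\mapsto t^{a_j/M}, \]
induces $\gamma_w$ on $R$. It intertwines the action of $a$ with the
automorphism $t^{1/M}\mapsto\zeta t^{1/M}$, whose fixed field is $K$. Since
$a$ fixes $B'$, the image of $B'$ lies in $K$. The composition $B\to B'\to K$
is the required lift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Write vectors in $\RR^n$ as $(\ell,m)$ with $\ell\in\RR^E$. Consider the
linear hyperplanes spanned by the codimension-one cones of the fan in
Lemma~\ref{lm:arcs}. Fix a vector $m$ whose entries are positive multiples of
$N!$, such that $\RR^E\times\{m\}$ is contained in none of these hyperplanes.
This is possible because it excludes only the $m$ in finitely many
hyperplanes. Let $\cH$ consist of the nonempty intersections of the
hyperplanes with $\RR^E\times\{m\}\cong\RR^E$, together with the coordinate
hyperplanes.

If $C\subseteq\RR_{>0}^E$ is a chamber of $\cH$, then $C\times\{m\}$ lies in
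the interior of a single maximal cone $\sigma$. Set
\[ \Lambda_C:=\{\ell\in\ZZ^E\mid(\ell,0)\in\Lambda_\sigma\}. \]
The group $\ZZ^E/\Lambda_C$ embeds in $\ZZ^n/\Lambda_\sigma$. Hence $n_C$
divides $n_\sigma$, which proves (1).

For (2), note that $(0,m)\in\Lambda_\sigma$, since $n_\sigma$ divides $N!$.
So for $\ell\in C\cap\Lambda_C$ the arc $\gamma_{(\ell,m)}$ lifts. Pull $\cX$
back along this arc. Its generic fibre is a smooth curve over $K$, and the
lift provides it with a line bundle, defined over $K$, of degree $d$ and with
$h^0\geq r+1$. The total space has local equation $uv=t^{\ell_e}$ at the node
$e$. Its minimal resolution is therefore a regular semistable model with dual
graph $G_\ell$. The components of the special fibre of this model are smooth,
because all $\ell_e\geq2$.

Baker's specialisation lemma \cite[Lemma 2.8]{Baker08} says that a
$K$-rational divisor specialises, on the dual graph of such a model, to a
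divisor of the same degree and at least the same rank. Thus
$\gon_r(G_\ell)\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Each chamber $C$ is convex. So $C\cap[2,L]^E$ contains
\[ \operatorname{vol}(C\cap[2,L]^E)/n_C+O(L^{|E|-1}) \]
points of $\Lambda_C$. Now sum over the finitely many chambers and use
$n_C\leq N\leq(r+1)^g$.
\end{proof}

\section{Lengthening edges}\label{sec:Lengthening}

A small change in the length of one edge disturbs each function by a small
amount, and a single chip in the middle of the edge can compensate for all of
these disturbances. This is in the spirit of the long tripod legs in
\cite{CD18}, but it works in every rank.

\begin{lm}\label{lm:lengthen}
Let $\ell\in\ZZ_{\geq2}^E$ satisfy $\gon_r(G_\ell)\leq d$. Let
$\delta\in\ZZ_{\geq0}^E$ have support $S$, and assume that
\[ \ell_e+\delta_e\geq2d\delta_e+2\qquad\text{for all }e\in S. \]
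Then $\gon_r(G_{\ell+\delta})\leq d+|S|$.
\end{lm}

\begin{proof}
Orient the edges of $G$ and put $L_e:=\ell_e+\delta_e$. Denote the vertices
along the path $e$ in $G_{\ell+\delta}$ by $(e,0),\ldots,(e,L_e)$, and
likewise in $G_\ell$. Let $\iota$ be the map from the vertices of $G_\ell$ to
those of $G_{\ell+\delta}$ that fixes $V$ and sends each interior vertex
$(e,i)$ to $(e,i+\delta_e)$. This exhibits $G_{\ell+\delta}$ as a subdivision
of the loopless graph $G_\ell$.

Choose an effective divisor $D$ on $G_\ell$ of degree $d$ and rank at least
$r$. Put $p_e:=\lfloor L_e/2\rfloor$ and
\[ \tilde D:=\iota(D)+\sum_{e\in S}(e,p_e). \]
We claim that $\tilde D$ has rank at least $r$. As recalled in Section~1, it
suffices to test the divisors $\iota(Z)$, where $Z$ is effective of degree
$r$ on $G_\ell$. Fix such a $Z$, and choose $f$ with $D-Z+\dv f\geq0$.

First, all slopes of $f$ have absolute value at most $d$. Indeed, for a
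superlevel set $U$ of $f$ we have
\[ \sum_{\text{edges }vw,\ v\in U,\ w\notin U}(f(v)-f(w))
=-\sum_{v\in U}(\dv f)(v)\leq d. \]
All terms on the left are positive, and every edge with nonzero slope occurs
for some $U$.

We now define a function $\tilde f$ on $G_{\ell+\delta}$ that agrees with $f$
on $V$ and on the paths $e\notin S$. Let $e\in S$, and let
$s_1,\ldots,s_{\ell_e}$ be the successive slopes of $f$ along $e$. Start with
the sequence
\[ (t_1,\ldots,t_{L_e}):=(\underbrace{s_1,\ldots,s_1}_{\delta_e+1},
s_2,\ldots,s_{\ell_e}). \]
Its sum exceeds that of the $s_i$ by $\eta_e:=\delta_es_1$, and
$|\eta_e|\leq d\delta_e$. Correct it as follows:
\begin{itemize}
\item if $\eta_e>0$, subtract $1$ from each of
$t_{p_e+1},\ldots,t_{p_e+\eta_e}$;
\item if $\eta_e<0$, add $1$ to each of $t_{p_e+\eta_e+1},\ldots,t_{p_e}$.
\end{itemize}
The hypothesis on $L_e$ gives $1\leq p_e+\eta_e\leq L_e-1$ and
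$1\leq p_e\leq L_e-1$. So these indices exist, and the first and last slopes
are unchanged. The corrected sequence has the same sum as the $s_i$, and we
take it as the sequence of slopes of $\tilde f$ along $e$.

The coefficient of $\dv\tilde f$ at an interior vertex is the difference of
the two adjacent slopes. Hence the correction removes a chip from $(e,p_e)$
and adds one at $(e,p_e+\eta_e)$:
\[ \dv\tilde f=\iota(\dv f)+\sum_{e\in S}\bigl((e,p_e+\eta_e)-(e,p_e)\bigr). \]
It follows that
\[ \tilde D-\iota(Z)+\dv\tilde f
=\iota(D-Z+\dv f)+\sum_{e\in S}(e,p_e+\eta_e)\geq0, \]
as claimed.
\end{proof}

\section{Bounding the denominators}\label{sec:Denominators}

It remains to reach the lattice $\Lambda_C$ by changing few coordinates.

\subsection*{Generators of finite abelian groups}
Write a finite abelian group $A$ as a direct sum of nontrivial cyclic groups
of prime power order. For a positive integer $k$, let $\nu_k(A)$ be the
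number of summands whose order does not divide $k$.

\begin{lm}\label{lm:group}
Suppose that $A$ is generated by elements $a_e$, $e\in E$. Then there is a
subset $S\subseteq E$ with $|S|\leq\nu_k(A)$ such that $kA$ is contained in
the subgroup generated by the $a_e$ with $e\in S$.
\end{lm}

\begin{proof}
The group $A':=kA$ is a direct sum of exactly $\nu_k(A)$ nontrivial cyclic
groups of prime power order. Thus
\[ \sum_{p\text{ prime}}\dim_{\mathbb F_p}A'/pA'=\nu_k(A). \]
The elements $ka_e$ generate $A'$. For each prime $p$, select among them a
subset whose image is a basis of $A'/pA'$, and let $S$ be the union of the
selected index sets. The quotient of $A'$ by the $ka_e$ with $e\in S$ is a
finite abelian group that equals $p$ times itself for every prime $p$. It is
therefore trivial.
\end{proof}

\subsection*{Reaching the lattice}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prime}]
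Apply Proposition~\ref{prop:lattice}; for Theorem~\ref{thm:main} the prime
$q$ may be chosen arbitrarily. For almost all $\ell$, the point $k\ell$ has
distance at least $(2d+2)N$, in the maximum norm, from every hyperplane of
$\cH$. Fix such an $\ell$. Let $C$ be the chamber containing $k\ell$, and set
\[ A:=\ZZ^E/\Lambda_C. \]

The standard basis vectors generate $A$, and the class of $k\ell$ lies in
$kA$. Take $S$ as in Lemma~\ref{lm:group}. Then there is a vector
$\delta\in\ZZ^E$, supported within $S$, with $k\ell-\delta\in\Lambda_C$. We
may reduce the entries of $\delta$ modulo $|A|$, so we may assume
$0\leq\delta_e<N$ for all $e$.

By the choice of $\ell$, the vector $\ell':=k\ell-\delta$ still lies in $C$.
Since $\cH$ contains the coordinate hyperplanes, we also have
$k\ell_e\geq(2d+2)N$ for all $e$. In particular $\ell'_e\geq2$ and
$\ell'_e+\delta_e\geq2d\delta_e+2$. Proposition~\ref{prop:lattice} gives
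$\gon_r(G_{\ell'})\leq d$, and Lemma~\ref{lm:lengthen} then gives
\begin{equation}\label{eq:key}
\gon_r(G_{k\ell})\leq d+\nu_k(A).
\end{equation}

The product of the orders of the summands of $A$ is $|A|\leq N\leq(r+1)^g$.
So at most $g\log(r+1)/\log P$ summands have order greater than $P$. In
Theorem~\ref{thm:main}, every prime power up to $P$ divides $k$. Only the
summands of order greater than $P$ then contribute to $\nu_k(A)$, and the
theorem follows from \eqref{eq:key}.

In Theorem~\ref{thm:prime}, the summands whose order is a power of $q$ may
contribute as well. There are at most $v_q(|A|)\leq v_q(N)$ of them, and
Lemma~\ref{lm:N} completes the proof.
\end{proof}

\begin{re}\label{re:primes}
The inequality \eqref{eq:key} holds for every $k$, including $k=1$. To remove
the subdivision from Theorem~\ref{thm:main}, it would therefore suffice to
find in each chamber a group $A$ of order $e^{o(g)}$. Our argument controls
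one prime at a time, because it uses only that the degrees of the components
of a cover add up to the total degree. This cannot control two primes at
once: a cover of degree $5$ may split into components of degrees $2$ and $3$.
Treating all small primes simultaneously will require more information about
linear series than their number.
\end{re}

\end{document}
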